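\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\ul}{\underline}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\SBPP}{\overline{BP}}
\newcommand{\BPP}[1]{\overline{\ul{BP}}_{\;#1}}
\newcommand{\BP}[1]{\ul{BP}_{\;#1}}
\newcommand{\BoP}[1]{\ul{BoP}_{\;#1}}
\newcommand{\bo}[1]{\ul{bo}_{\;#1}}
\newcommand{\bu}[1]{\ul{bu}_{\;#1}}
\newcommand{\F}[1]{\ul{F}_{\;#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\Z_{(2)}}
\newcommand{\Zq}{\Z/(2)}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

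\title{The Omega spectrum for $BoP$, from the top down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~S.~Wilson's theorem on the homology of the
spaces $\BoP{i}$, $i \ge 2$, in the Omega spectrum for Pengelley's $BoP$.
The only unstable input is the (co)homology of the spaces for $BP$.
We show that an odd degree class in an even space would force one in the
stable range, where there are none.
Wilson's results on the lower spaces then follow as consequences.
\end{abstract}

\maketitle

\section{Context}

A spectrum $Z$ comes with spaces $\ul{Z}_{\;i}$, satisfying
$\Omega \ul{Z}_{\;i+1} \simeq \ul{Z}_{\;i}$, that represent its cohomology
theory. Their homology is usually much harder to find than that of $Z$.
We are concerned with the cobordism spectra $MU$ and $MSU$, and
everything is localized at 2.

Brown and Peterson, \cite[1966]{BP}, split $MU$ into suspensions of $BP$.
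Wilson found the homology and cohomology of the spaces $\BP{i}$ in
\cite[1973]{W1} and their homotopy types in \cite[1975]{W2}.
Other approaches to the homology are due to Ravenel and Wilson,
\cite[1977]{RW}, and to Chan, \cite[1980]{Chan}.

For $MSU$ a second building block is needed. This is the spectrum $BoP$
of Pengelley, \cite[1982]{Peng}. The homology of its spaces was determined
by Wilson in \cite[2018]{W3}, where Slack is credited with suggesting that
there should be no torsion. We know of no other proof of Wilson's result.
Our aim is to show that it follows quickly from the result for $BP$.

\section{Introduction}

Coefficients are $\Zq$ unless others are shown. Put
$\SBPP = \prod_{a \ge 0} \Sigma^{8a} BP$.
A cofibration of spectra $BoP \ra \SBPP \ra \Sigma^2 BoP$, due to Baker,
gives fibrations of infinite loop spaces
\begin{equation}
\label{fib}
\BoP{i} \lra \BPP{i} \lra \BoP{i+2}.
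\end{equation}
Here is the main theorem of \cite{W3}.

\begin{thm}[{Wilson, \cite[Theorem 2.2]{W3}}]
\label{main}
Let $i \ge 2$. The fibration \eqref{fib} induces a short exact sequence of
Hopf algebras
\[
\Zq \ra H_*(\BoP{i}) \lra H_*(\BPP{i}) \lra H_*(\BoP{i+2}) \ra \Zq .
\]
For even $i$ these are three polynomial algebras with generators in even
degrees. For odd $i$ they are three exterior algebras with generators in odd
degrees. All three spaces have torsion-free $\Zp$-homology.
\end{thm}

The real content is that $\BoP{i}$ has no odd degree cohomology when
$i \ge 2$ is even. We prove this by working down from the stable range.
Evenness passes from a space to its double loop space as long as no class
squares to zero. On the other hand, below the first odd class of $\BoP{i}$,
the cohomology of $\BoP{i+2}$ embeds in that of $\BPP{i}$, which is
polynomial. This looks circular, but it is not: to rule out $y^2=0$ we only
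need the embedding in the degree of $y$, which is half the degree of the
relation.

\begin{remark}
The proof in \cite{W3} goes up from the negative spaces. It introduces the
fibres $F$ of $BoP \ra bo$ and $X$ of $\SBPP \ra bu$, and gets the homology of
the $\ul{X}_{\;i}$ from the splitting theorem of \cite{W2}. An induction on
degree, over all $i \le 6$ at once, gives the homology of the $\F{i}$.
Together with the homology of $\bo{2}$, $\bu{2}$ and $\bo{4}$ this settles
$i=2$, and a second induction on degree handles $i>2$.
The possibility of working directly from the middle term is raised, and
dismissed, in \cite[Remark 2.3]{W3}.

Our proof of theorem \ref{main} does work from the middle term. It makes no
use of $bo$, $bu$, $F$, $X$, the splitting theorem, the homotopy groups of
$BoP$, or any space with $i<2$.
\end{remark}

\begin{remark}
The tools are standard. Lemma \ref{loop} is a finite range version of a
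classical kind of calculation, see \cite{Clark} and \cite{Smith}, and both
\cite{W1} and \cite{Chan} apply such spectral sequences to the $\BP{i}$.
The Hopf algebra steps in section \ref{hbop} also occur in \cite{W3}, inside
the inductions. What we add is the argument of section \ref{even}.
\end{remark}

With theorem \ref{main} proved first, the other two theorems of \cite{W3}
become consequences of it. Let $F$ be the fibre of Pengelley's map
$BoP \ra bo$, and let $Y_k$ be the irreducible H-spaces of \cite{W2}.

\begin{thm}[{Wilson, \cite[Theorems 2.7 and 2.9]{W3}}]
\label{low}
As spaces,
\[
\BoP{6} \simeq \bo{6} \times \F{6}
\qquad \text{and} \qquad
\F{6} \simeq \prod_{u \ge 0} Y_{8u+12}.
\]
If $i<6$, then $H_*(\BoP{i}) \simeq H_*(\bo{i}) \otimes H_*(\F{i})$ as Hopf
algebras. The zero component of $\F{i}$ then has torsion-free
$\Zp$-homology, and its mod 2 homology is polynomial on even generators or
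exterior on odd generators according as $i$ is even or odd.
\end{thm}

Section \ref{ha} has the facts about Hopf algebras and spectral sequences
that we use, and section \ref{rev} those about $BP$ and $BoP$.
The key step is in section \ref{even}, and the proof of theorem \ref{main}
is finished in section \ref{hbop}.
Section \ref{split}, on which nothing else depends, deduces theorem
\ref{low}.

\section{Hopf algebras and two spectral sequences}
\label{ha}

Our spaces and spectra have finite type over $\Zp$. The homology and
cohomology of a connected infinite loop space are connected bicommutative
Hopf algebras of finite type. We need two results about these from
\cite[4.4 and 7.11]{MM}.

First, if $A \subset B$ is a sub-Hopf algebra, then
$B \simeq A \otimes (B/\!/A)$ as $A$-modules, where
$B/\!/A = B \otimes_A \Zq$. A sequence $A \ra B \ra C$ is short exact when
$A$ injects and $B/\!/A \ra C$ is an isomorphism.

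Second is Borel's theorem: as an algebra, such a Hopf algebra is a tensor
product of factors $\Zq[x]$ and $\Zq[x]/(x^h)$, with $h \ge 2$ a power of
two. We call the $x$ Borel generators. In particular, a Hopf algebra with no
nonzero nilpotent elements is polynomial.

For a simply connected infinite loop space $Y$, the Eilenberg-Moore spectral
sequence, \cite{EM} and \cite{Smith}, is a second quadrant spectral sequence
of algebras
\[
E_2 \simeq \Tor_{H^*(Y)}(\Zq,\Zq) \Rightarrow H^*(\Omega Y),
\]
with a finite filtration in each degree. Elements of filtration $-1$ are
permanent cycles. Write $E$ for an exterior algebra and $\Gamma$ for a divided
power algebra. By Borel's theorem and the usual resolutions, \cite{Tate},
\begin{equation}
\label{tor}
E_2 \simeq \bigotimes_{x} E[\sigma x] \ \otimes
\bigotimes_{x \text{ truncated}} \Gamma[\tau x].
\end{equation}
Here $\sigma x$ has filtration $-1$ and total degree $|x|-1$. The class
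$\tau x$, for a factor $\Zq[x]/(x^h)$, has total degree $h|x|-2$,
which is always even.

\begin{lemma}
\label{loop}
Let $Y$ be a 2-connected infinite loop space and let $n>0$ be odd. Assume that
\begin{enumerate}
\item[(a)] $H^m(Y)=0$ for all odd $m \le n+2$, and
\item[(b)] $y^2 \ne 0$ for all nonzero $y \in H^*(Y)$ with $2|y| \le n+3$.
\end{enumerate}
Then $H^n(\Omega^2 Y)=0$.
\end{lemma}

\begin{proof}
Look at \eqref{tor} for $Y$. If $x$ is truncated at height $h$, then
$x^{h/2}$ is nonzero with square zero, so $h|x|>n+3$ by (b). Thus no $\tau x$
has total degree $\le n+1$. In that range $E_2$ is spanned by products
of the permanent cycles $\sigma x$, and these have odd degree by (a).
It follows that $H^*(\Omega Y)$ is generated, through degree $n+1$, by classes
of odd degree.

Now look at \eqref{tor} for $\Omega Y$. Its Borel generators of degree
$\le n+1$ are odd, so every $\sigma x$ of total degree $\le n$ is even.
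The factors $\Gamma[\tau x]$ are even too. So $E_2$ is zero in total degree
$n$.
\end{proof}

To reach the odd spaces we need the simplest case of the bar spectral
sequence of \cite{RS}. Let $Q$ denote indecomposables and let $\sigma$ now be
the homology suspension.

\begin{lemma}
\label{bar}
Let $Y$ be a simply connected infinite loop space with $H_*(\Omega Y)$
polynomial on even degree generators. There is a natural isomorphism of Hopf
algebras $E[\sigma QH_*(\Omega Y)] \simeq H_*(Y)$, with the generators
primitive.
\end{lemma}

\begin{proof}
The bar spectral sequence is multiplicative, and its $E^2$ term
$\Tor^{H_*(\Omega Y)}(\Zq,\Zq)$ is exterior on the odd degree classes
$\sigma x$ in filtration 1. These are permanent cycles, so it collapses.
The square of $\sigma x$ in $H_*(Y)$ has even degree and drops to
filtration 1, so it is zero. Suspensions are always primitive.
\end{proof}

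\section{Review of $BP$ and $BoP$}
\label{rev}

We quote one unstable result and one stable result.

\begin{thm}[{Wilson, \cite[Theorem 3.3]{W1}}]
\label{bp}
The $\Zp$-homology and $\Zp$-cohomology of the zero component of $\BP{k}$
are torsion-free. Both are polynomial on even generators if $k$ is even, and
exterior on odd generators if $k$ is odd.
\end{thm}

Since $\BPP{i} = \prod_a \BP{i+8a}$, both $H_*(\BPP{i})$ and $H^*(\BPP{i})$
are polynomial when $i \ge 2$ is even. Theorem \ref{main} needs no more than
that.

Let $\sA$ be the Steenrod algebra and let
$\sP = \sA/\sA(Q_0,Q_1,\ldots) = H^*(BP)$. This is a quotient Hopf algebra of
$\sA$, concentrated in even degrees. It contains $\Lambda = E[Sq^2]$ as a
sub-Hopf algebra.

\begin{thm}[Pengelley, \cite{Peng}]
\label{peng}
The spectrum $BoP$ is connective, of finite type, and
\[
H^*(BoP) \simeq \bigoplus_{a \ge 0} \Sigma^{8a}\, \sP \otimes_\Lambda \Zq
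\]
as $\sA$-modules. In particular $H^*(BoP)$ is zero in odd degrees.
\end{thm}

For completeness we include the construction of Baker's cofibration,
following \cite{W3}.

\begin{prop}[Baker]
There is an equivalence $BoP \wedge C(\eta) \simeq \SBPP$. Smashing $BoP$ with
$S^0 \ra C(\eta) \ra S^2$ therefore gives a cofibration
$BoP \ra \SBPP \ra \Sigma^2 BoP$.
\end{prop}

\begin{proof}
The $\sP$-module $M = H^*(C(\eta))$ is free of rank one over $\Lambda$, so
$(\sP \otimes_\Lambda \Zq) \otimes M \simeq \sP \otimes_\Lambda M \simeq \sP$.
Hence $H^*(BoP \wedge C(\eta))$ is $\sP$-free on one generator in each degree
$8a$. The $\Zp$-homology is then free and even. As $BP$ has even homotopy,
there is no obstruction to realizing the generators by maps to the
$\Sigma^{8a} BP$. The resulting map to $\SBPP$ is an isomorphism in cohomology,
and so an equivalence.
\end{proof}

\section{$H^*(\BoP{i})$, $i$ even}
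\label{even}

\begin{thm}
\label{evenness}
If $i \ge 2$ is even, then $H^*(\BoP{i})$ is zero in odd degrees.
\end{thm}

\begin{proof}
Suppose not, and let $n$ be the least odd number with $H^n(\BoP{i}) \ne 0$.
The space is simply connected, so $n \ge 3$. We claim that $\BoP{i+2}$ has
nonzero cohomology in some odd degree $\le n+2$.

If the claim fails, then $Y = \BoP{i+2}$ satisfies (a) of lemma \ref{loop}.
We check (b). Take $y \ne 0$ in $H^*(Y)$ with $2|y| \le n+3$. Since $n \ge 3$
we have $|y| \le n$, and $|y|$ is even by (a). The Serre spectral sequence of
\eqref{fib} has
\[
E_2 \simeq H^*(\BoP{i+2}) \otimes H^*(\BoP{i}),
\]
which is zero in odd total degrees less than $n$. No differential can hit $y$,
so $y$ has nonzero image in $H^*(\BPP{i})$. That ring is polynomial, so
$y^2 \ne 0$. Lemma \ref{loop} now gives $H^n(\BoP{i})=0$. This contradiction
proves the claim.

Apply the claim $k$ times and put $j=i+2k$. We find that $H^m(\BoP{j}) \ne 0$
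for some odd $m \le n+2k$. For large $k$ we have $m<2j$. As $\BoP{j}$ is
$(j-1)$-connected, this is the stable range, and
\[
H^m(\BoP{j}) \simeq H^{m-j}(BoP).
\]
The right side is zero by theorem \ref{peng}, because $m-j$ is odd.
\end{proof}

\begin{remark}
The inequality $(n+3)/2 \le n$ fails for $n=1$, and so does the theorem for
$i=0$: the class $\eta$ gives $H^1(\BoP{0}) \ne 0$.
\end{remark}

\section{$H_*(\BoP{i})$, $i \ge 2$}
\label{hbop}

\begin{proof}[Proof of theorem \ref{main}]
Let $i \ge 2$ be even. We prove the theorem for $i$ and for $i+1$. Write
$A \ra B \ra C$ for the homology of \eqref{fib}.

By theorem \ref{evenness} the Serre spectral sequence lies in even degrees
and collapses. So $A$ injects into $B$, $B$ maps onto $C$, and $B$ has the
Poincar\'e series of $A \otimes C$. The composite $A \ra C$ is trivial, so we
get a surjection $B/\!/A \ra C$. The two sides have the same Poincar\'e series,
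and the sequence is short exact.

Since $B$ is polynomial, $A$ has no nilpotents, and it is polynomial by Borel's
theorem. The same statement for $i+2$ shows that $C$ is polynomial. All
generators are in even degrees. This gives the mod 2 statements for $i$.

Because $C$ is polynomial, $B \ra C$ has a section as algebras. The resulting
algebra map $A \otimes C \ra B$ is onto, since $B/\!/A \simeq C$, and so is an
isomorphism by Poincar\'e series. Thus
\[
0 \ra QA \lra QB \lra QC \ra 0
\]
is exact. By lemma \ref{bar}, the homology of \eqref{fib} for $i+1$ is
\[
E[\sigma QA] \lra E[\sigma QB] \lra E[\sigma QC],
\]
a short exact sequence of exterior Hopf algebras on odd degree generators.

Finally, a space has torsion-free $\Zp$-homology exactly when all of its
mod 2 homology classes lift to $\Zp$. The even spaces have no odd mod 2
homology, hence no odd $\Zp$-homology by finite type, so their classes lift.
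The homology of each odd space is generated by suspensions of such classes,
and suspensions and products of classes that lift also lift.
\end{proof}

\begin{remark}
For even $i \ge 4$ the ring $H^*(\BoP{i})$ embeds in $H^*(\BPP{i-2})$, so it is
polynomial as well. Note also how little was used about $BoP$. The same proof
gives theorem \ref{main} for any cofibration $Z \ra W \ra \Sigma^2 Z$ of
connective spectra of finite type in which $H^*(Z)$ is even and $W$ is a wedge
of even suspensions of $BP$.
\end{remark}

\section{Proof of the splitting}
\label{split}

For theorem \ref{low} we need three more published facts.

\begin{enumerate}
\item The map $BoP \ra bo$ of \cite{Peng} is onto in homotopy and an
isomorphism on torsion subgroups. As $BoP$ is rationally even, $\pi_*(F)$ is
free over $\Zp$ and even.
\item The ring $H^*(SO/U)$ is polynomial on generators of degrees
$2,6,10,\ldots$, see \cite{MT}. The space $\bo{6}$ is the 2-connected cover of
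$SO/U$, so the Gysin sequence shows that its cohomology is even.
\item By \cite{W2}, a connected H-space of finite type whose homotopy and
$\Zp$-homology are free is a product of spaces $Y_k$. Each $Y_k$ is a retract
of $\BP{k}$, and $Y_k \simeq \ul{BP\langle j \rangle}_{\;k}$ when
$2^{j+1}-2 < k \le 2^{j+2}-2$. Here
$BP\langle j \rangle_* = \Zp[v_1,\ldots,v_j]$ with $|v_m|=2^{m+1}-2$.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{low}]
The obstructions to a section of $\BoP{6} \ra \bo{6}$ lie in the groups
$H^{m+1}(\bo{6};\pi_m(\F{6}))$, which vanish by (1) and (2). A section and the
H-space structure give $\BoP{6} \simeq \bo{6} \times \F{6}$. By theorem
\ref{main} the retract $\F{6}$ has torsion-free homology, so by (3) it is a
product of $Y_k$.

The ranks of the homotopy groups determine which $Y_k$ occur, and we count
them with the telescoping sum of \cite{W3}. Let $p_j$ be the rank series of
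$BP\langle j \rangle_*$, with $p_\infty$ that of $BP_*$, and put
$q_j = (1-t^{2^{j+2}})p_j$. From $p_{j-1} = (1-t^{2^{j+1}-2})p_j$ we get
\[
q_j - q_{j-1} = (1+t^2)\, t^{2^{j+1}-2}\, (1-t^{2^{j+1}})\, p_j .
\]
The numbers $8u+12$ are the numbers $2^{j+1}+4+8w$ with $j \ge 2$ and
$0 \le w < 2^{j-2}$. So the homotopy of $\prod_u Y_{8u+12}$, shifted down by 6,
has rank series
\[
\sum_{j \ge 2} t^{2^{j+1}-2}\, \frac{1-t^{2^{j+1}}}{1-t^8}\, p_j
= \frac{p_\infty - q_1}{(1+t^2)(1-t^8)}
= \frac{p_\infty}{(1+t^2)(1-t^8)} - \frac{1}{1-t^4}.
\]
Rationally $\SBPP$ is $BoP \vee \Sigma^2 BoP$, so this is the series for $BoP$
minus that for $bo$. By (1) it is the series for $F$, as required.

For $i<6$, loop $6-i$ times. We get $\BoP{i} \simeq \bo{i} \times \F{i}$ as
loop spaces. By (3), $\F{i}$ is also a retract, as a loop space, of
$\prod_u \BP{8u+6+i}$. The homology of its zero component is therefore a Hopf
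algebra retract of one described by theorem \ref{bp}. It is torsion-free over
$\Zp$, and Borel's theorem shows that mod 2 it is polynomial or exterior as
stated.
\end{proof}

\begin{remark}
The splitting of $\BoP{6}$ cannot be one of H-spaces, since $H_*(\BoP{6})$ is
polynomial and $H_*(\bo{6})$ is exterior, as is pointed out in \cite{W3}.
The case $i=0$ of the splitting goes back to Conner and Floyd, \cite{CF}.
\end{remark}

\end{document}
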